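\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{\overline{k}}
\newcommand{\add}{\mathrm{add}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
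\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dlog}{dlog}
\numberwithin{equation}{section}

\title{The local symbol complex of an arbitrary Reciprocity Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective geometrically connected variety of dimension $d$ over a perfect field $k$. If $X$ has a zero-cycle of degree one, we show for every reciprocity functor $\M$ that the homology of the local symbol complex of $X$ is the quotient of $T(\M,\underline{CH}_0(X)^0)(k)$ by an explicit group of symbols. We then prove that the homology equals this $K$-group for all $\M$ if and only if $X$ has a zero-cycle of degree one and $H^d(X,\Omega^d_{X/\Z})$ has dimension one. In particular, a theorem of Gazaki holds without its two assumptions, and in every dimension, in positive characteristic and over $\overline{\Q}$.
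\end{abstract}
\maketitle

\section{Introduction}

Fix a perfect field $k$ and a smooth projective geometrically connected $k$-variety $X$ of dimension $d\geq1$. Let $\M$ be a reciprocity functor over $k$ in the sense of F. Ivorra and K. R\"ulling \cite{IR}. Each closed point $P$ of a smooth complete $k$-curve $D$ carries a local symbol $\partial_P:\M(k(D))\otimes k(D)^\times\to\M(P)$. By the reciprocity law we get the \emph{local symbol complex}
\[
\bigoplus_{\nu:D\to X}\M(k(D))\otimes k(D)^\times\stackrel{\partial}{\longrightarrow}\bigoplus_{x\in X_{(0)}}\M(x)\xrightarrow{\sum\Tr_{x/k}}\M(k).
\]
Here $\nu$ runs over the non-constant morphisms from smooth complete connected curves, and the $x$-component of $\partial$ is $\sum_{\nu(P)=x}\Tr_{P/x}\partial_P$. We write $CH_0(X,\M)$ for the cokernel of $\partial$ and $H(X,\M)$ for the homology.

Put $\A=\underline{CH}_0(X)^0$, and let $\T=T(\M,\A)$ be the $K$-group of reciprocity functors. For a curve $X$ over an algebraically closed field, E. Gazaki \cite{Ga} proved that $H(X,\M)\simeq\T(k)$ under two assumptions:
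\begin{enumerate}[({A}1)]
\item the local symbol $(g\otimes h;f)_P$ on $X$ is zero whenever $h$ specializes to zero at $P$;
\item $\T(k)$ equals the geometric $K$-group $K^{geo}(k;\M,\A)$.
\end{enumerate}
The first term of her complex is a Mackey product. It is a quotient of our first term, so the homology is the same. She also treats curves with a rational point over other fields, under stronger assumptions.

Our first result computes the homology with no assumption on $\M$. For a finite extension $k'/k$ let
\[
\M^{\add}(k')=\{\alpha(1)-\alpha(0):\alpha\in\M(\bA^1_{k'})\}.
\]
Let $\T^{\add}(k)\subset\T(k)$ be generated by the \emph{additive symbols} $\Tr_{k'/k}(a\otimes h)$, where $a\in\M^{\add}(k')$ and $h\in\A(k')$. For $a\in\M(k')$ and a zero-cycle $h=\sum n_x[x]$ on $X_{k'}$, write $a\cdot h$ for the family $(n_xa)_x$.

\begin{thm}\label{main1}
Assume that $X$ has a zero-cycle of degree one. For every reciprocity functor $\M$ there is an exact sequence
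\[
0\to\T^{\add}(k)\to T(\M,\underline{CH}_0(X)^0)(k)\stackrel{\Psi}{\longrightarrow}H(X,\M)\to0,
\]
where $\Psi(\Tr_{k'/k}(a\otimes h))=\Tr_{k'/k}(a\cdot h)$.
\end{thm}

Our second result determines the varieties for which Gazaki's formula holds for all $\M$.

\begin{thm}\label{main2}
The following are equivalent.
\begin{enumerate}[(i)]
\item For every reciprocity functor $\M$, the formula for $\Psi$ defines an isomorphism
\[T(\M,\underline{CH}_0(X)^0)(k)\simeq H(X,\M).\]
\item $X$ has a zero-cycle of degree one and $\dim_kH^d(X,\Omega^d_{X/\Z})=1$.
\end{enumerate}
\end{thm}

If $\Omega^1_{k/\Z}=0$, the cohomological condition follows from Serre duality.

\begin{cor}
Suppose that $k$ has positive characteristic or is algebraic over $\Q$, and that $X$ has a zero-cycle of degree one. Then $H(X,\M)\simeq T(\M,\underline{CH}_0(X)^0)(k)$ for every reciprocity functor $\M$.
\end{cor}

For a curve the condition says that the Kodaira--Spencer map is surjective, so it fails in positive genus over $\mathbb{C}$. The failure already occurs for $\M=\G_a$, which contradicts the characteristic zero case of \cite[Theorem 1.1]{RY}. We locate the discrepancy in Remark \ref{RYrem}, and we do not use that theorem. In Section 6 we also show that, in Gazaki's setting, (A1) is necessary and sufficient for $\Psi$ to be bijective, so that (A2) is superfluous.

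The case $\M=\G_m$ goes back to M. Somekawa \cite{So} and R. Akhtar \cite{Ak}. T. Hiranouchi \cite{Hi} proved an additive analogue for a different $K$-group. For homotopy invariant sheaves, formulas of this kind come from the work of B. Kahn and T. Yamazaki \cite{KY}, together with \cite{IR,Ga}. The formulas for $\Psi$ and its inverse, and the covering argument in Lemma \ref{weil}, are those of \cite{Ga}.

The main difficulty is to define a map out of $\T(k)$. This group depends on $\M$ over all finitely generated fields, while no axiom compares the specializations of a section along two curves on a surface. In Section 3 we show that the modulus condition forces these compatibilities. This is an analogue of M. Rost's theorem on cycle premodules \cite[Theorem 2.3]{Ro}. The passage from surfaces to higher dimension follows F. Morel's construction of unramified sheaves \cite{Mo}. Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5.

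\begin{notation}
Fields at which a reciprocity functor is evaluated are finitely generated over $k$, and $k',k''$ denote finite extensions of $k$. A \emph{curve} over a field $E$ is an integral regular separated $E$-scheme $Y$ of finite type and dimension one. Its regular completion is $\overline Y$ and its generic point is $\eta_Y$. We put $U^{(n)}_P=\{f:\ord_P(f-1)\geq n\}$. Restriction along a field extension is usually omitted from the notation.
\end{notation}

\section{Review of Definitions}

\subsection{Reciprocity Functors}
A reciprocity functor $\M$ is a Nisnevich sheaf with transfers on the regular schemes of dimension at most one which are separated and of finite type over a finitely generated extension of $k$. For a curve $Y/E$, the groups $\M(U)$, with $U\subset Y$ dense open, are required to inject into $\M(E(Y))$ and to exhaust it. If $g\in\M(U)$ and $y\in U$, we call $g$ \emph{regular} at $y$ and write $g(y)\in\M(y)$ for its \emph{value}. The finitely many points where $g$ is not regular are its \emph{poles}. For a zero-cycle avoiding the poles, put $g(\sum n_y[y])=\sum n_y\Tr_{y/E}g(y)$.

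A \emph{modulus} for $g$ is an effective divisor $\fm$ on $\overline Y$, whose support contains the poles, such that $g(\dv f)=0$ whenever $f\equiv1\bmod\fm$. The last axiom is that every $g$ has a modulus supported on its poles. The following facts are immediate from functoriality; see \cite[\S1]{IR}.
\begin{enumerate}[(M1)]
\item Let $\pi:Y'\to Y$ be a dominant $k$-morphism of curves, possibly over different fields. If $g$ is regular at $\pi(y')$, then $\pi^*g$ is regular at $y'$ with value $g(\pi(y'))$. This applies in particular when $\pi(y')=\eta_Y$.
\item If $\pi$ is finite and $g$ is regular on $\pi^{-1}(y)$, then $\pi_*g$ is regular at $y$ with value $\sum_{y'\mapsto y}e(y'/y)\Tr_{y'/y}g(y')$.
\item Restriction along a purely transcendental extension is injective.
\end{enumerate}

\subsection{Local symbols}
For $P\in\overline Y$, the symbol $(g;f)_P\in\M(E)$ equals $\ord_P(f)\Tr_{P/E}g(P)$ if $g$ is regular at $P$. At a pole it equals $-g(\zeta)$, where $\zeta$ is the part away from $P$ of the divisor of a function close to $f$ at $P$ and close to $1$ at the other poles. The symbol is biadditive, kills $U_P^{(n)}$ for large $n$, and satisfies $\sum_P(g;f)_P=0$. By its definition it commutes with purely transcendental extensions of $E$. At a rational point of a smooth complete curve it commutes with all extensions. For a finite morphism $\pi$ of complete curves over $E$ we have, by \cite[1.5.5]{IR},
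\begin{equation}\label{proj}
\sum_{Q\mapsto P}(\pi^*g;f)_Q=(g;\Nm f)_P,\qquad\sum_{Q\mapsto P}(g;\pi^*f)_Q=(\pi_*g;f)_P.
\end{equation}

Let $D$ be a complete curve over $k$. We define $\partial_P(g,f)\in\M(P)$ to be the symbol at the canonical rational point of $D_{k(P)}$ over $P$. For $\pi:D'\to D$ finite and $\pi(Q)=P$ we have
\begin{equation}\label{refined}
\Tr_{P/k}\partial_P(g,f)=(g;f)_P,\qquad\partial_Q(\pi^*g,\pi^*f)=e(Q/P)\,\partial_P(g,f).
\end{equation}
Both follow from the first formula of \eqref{proj}, applied to a function close to $f$ at one point of a fibre and close to $1$ at the others. For the first identity use $D_{k(P)}\to D$. For the second use the base change of $\pi$ to $k(Q)$.

\subsection{$K$-groups}
For $r\geq1$ let $\Fil_P^r$ consist of the $g$ with $(g;U_P^{(r)})_P=0$. A \emph{bilinear map} $\M_1\times\M_2\to\N$ of reciprocity functors is a bilinear map of sheaves which satisfies the projection formula in each variable and sends $\Fil^r_P\times\Fil^r_P$ to $\Fil^r_P$ for all $r\geq1$. By \cite[4.2.4]{IR} there is a universal one, $(g,h)\mapsto g\otimes h$, with target $T(\M_1,\M_2)$. The value of $T(\M_1,\M_2)$ at a field is generated by traces of such symbols. If $h$ has no pole on $\overline Y$, then every modulus for $g$ is a modulus for $g\otimes h$.

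A homotopy invariant Nisnevich sheaf with transfers defines, by passing to the limit over smooth models, a reciprocity functor in which every section lies in $\Fil^1_P$ \cite[2.3.5]{IR}. One example is $\A$, with $\A(E)=CH_0(X_E)^0$. Its sections have no poles, and $\A(E(t))=\A(E)$. The absolute differentials $\Omega^j_{-/\Z}$ form a reciprocity functor, with symbol $\Res_P(g\wedge\dlog f)$ up to sign \cite[\S2]{IR}.

\section{Specialization in higher dimension}

\begin{thm}\label{extend}
For every reciprocity functor $\M$ there is a presheaf $\widetilde\M$ on connected regular schemes essentially of finite type over $k$, with the following properties.
\begin{enumerate}[(a)]
\item It agrees with $\M$ on fields and on smooth curves over fields.
\item $\widetilde\M(Y)=\bigcap_{y\in Y^{(1)}}\widetilde\M(\cO_{Y,y})\subset\M(k(Y))$. Each element of $\M(k(Y))$ lies in all but finitely many of the groups $\widetilde\M(\cO_{Y,y})$.
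\item If $\pi:Y'\to Y$ is finite \'etale and $g\in\widetilde\M(Y')$, then $\pi_*g\in\widetilde\M(Y)$ and $(\pi_*g)(y)=\sum_{y'\mapsto y}\Tr_{y'/y}g(y')$ for every $y\in Y$.
\end{enumerate}
\end{thm}

A discrete valuation ring can be a local ring of curves over unrelated fields. Part of the assertion is that regularity and values do not depend on this choice.

\subsection{Curves}
Let $Y/E$ be a curve and $g\in\M(E(Y))$. We say that a finite morphism $t:\overline Y\to\bP^1_E$ \emph{isolates} a closed point $y$ if $t$ is \'etale at $y$, $E(t(y))=E(y)$, and no other point of the fibre through $y$ is a pole of $g$.

\begin{lem}\label{isolate}
If $t$ isolates $y$, then $g-t^*t_*g$ is regular at $y$.
\end{lem}
\begin{proof}
The element $t^*t_*g$ is the sum, with multiplicities, of the elements $p_{1*}p_2^*g$ over the normalized components of $\overline Y\times_{\bP^1}\overline Y$. The diagonal contributes $g$. The fibre product has a single point over $(y,y)$, and this point lies on no other component. So the other terms are regular at $y$ by (M1) and (M2).
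\end{proof}

\begin{lem}\label{descent}
\begin{enumerate}[(a)]
\item If $Y$ is smooth and $g$ becomes regular at $y\in Y$ over a purely transcendental extension of $E$, then $g$ is regular at $y$.
\item Some modulus for $g$, supported on its poles, remains a modulus over every purely transcendental extension of $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may assume that the extension is $E(\tau)$. Over this field $g$ has a modulus $\fm$ which is defined over $E$ and avoids $y$. By smoothness, the $E$-algebra $\cO_{Y,y}/\fm_y^2$ has a generator, and we may take its value at $y$ to be different from $1$. Lift it to $t\in E(Y)$ with $t\equiv1\bmod\fm$. Then $t$ isolates $y$. The function $(t-\tau)/(1-\tau)$ is $\equiv1\bmod\fm$, and its only zero lies over $\eta_Y$. The modulus condition and (M1) give $t_*g=g(t^*\infty)\in\M(E)$. Now apply Lemma \ref{isolate}.

(b) Take a modulus $\sum n_PP$ valid over $E(\tau)$ and supported on the poles. Let $E'/E$ be purely transcendental. On $\overline Y_{E'}$ the group $U_P^{(n_P)}$ is topologically generated by the functions $1+cu$ with $c\in E'$, $u\in E(Y)$ and $\ord_Pu\geq n_P$. Such a function is defined over $E(c)$, which embeds in $E(\tau)$ over $E$. By (M3) its symbol vanishes.
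\end{proof}

The \emph{generic element} of an $E$-vector space with finite basis $(v_i)$ is $\sum\lambda_iv_i$, where the $\lambda_i$ are new variables.

\begin{lem}\label{generic}
Let $Y\subset\bA^r_E$ be a locally closed curve, $y$ a closed point of $\bA^r_E$, and $t$ the generic linear form. If $y$ is not in the closure of $Y$, then $t_*g$ is regular at $t(y)$. If $y$ is a smooth point of $Y$ and $t_*g$ is regular at $t(y)$, then $g$ is regular at $y$.
\end{lem}
\begin{proof}
A closed point of $\overline Y_{E(\lambda)}$ over $\eta_Y$ is not a pole, by (M1). Any other closed point comes from some $y'\in\overline Y$. If a coordinate has a pole at $y'$, so does $t$. Moreover $t$ separates the points and tangent vectors of $\bA^r$ which are algebraic over $E$. So in the first case the fibre over $t(y)$ contains no pole, and in the second case $t$ isolates $y$. Apply (M2) and Lemmas \ref{isolate} and \ref{descent}(a).
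\end{proof}

\subsection{Surfaces}
Let $S\subset\bA^r_L$ be a smooth geometrically integral closed surface over a field $L$, with coordinates $x_1,\dots,x_r$. Let $g\in\M(L(S))$. If a curve $Z$ over an extension of $L$ dominates $S$, we write $g_Z$ for the restriction of $g$ to its function field. Let $V_n\subset\cO(S)$ be the space of polynomials of degree at most $n$, let $\tau$ be its generic element, and put $H=\{\tau=0\}$. This is a smooth curve over $L(\lambda)$ which dominates $S$.

We will use the following remark repeatedly. Let $V$ be a finite-dimensional $E_0$-space of functions on $S_{E_0}$ with finitely many common zeros. Suppose that the zero scheme $W$ of its generic element is a smooth curve. Away from the common zeros, $W$ is the generic fibre over $V$ of the incidence variety $I=\{(x,v):v(x)=0\}$, which is a vector bundle over an open subset of $S_{E_0}$. Let $Z\subset S_E$ be a curve, with $E\supset E_0$. Then the only point of $W_{E(\lambda)}$ that can lie over $\eta_Z$ is the generic point of $I|_Z$, and $W$ and $Z$ are transversal there. If $Z$ dominates $S_{E_0}$, this point maps to the generic point of $I$, which is $\eta_W$. So (M1) gives:
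\begin{enumerate}
\item[(G)] If $Z$ dominates $S_{E_0}$, then $g_W$ is regular at the point over $\eta_Z$, with value $g_Z$.
\end{enumerate}

\begin{lem}\label{poles}
\begin{enumerate}[(a)]
\item For $n$ large, no pole of $g_H$ lies over the generic point of $S$.
\item Let $t\in L(S)$ extend to a morphism $\overline S\to\bP^1$ on the closure of $S$ in $\bP^r$. Let $Z$ be a prime divisor of $S$ such that $t|_Z$ is non-constant and $t$ is smooth at $\eta_Z$. Suppose that $g$, viewed on the generic fibre of $t$, is regular at $\eta_Z$. Then for $n$ large, no pole of $g_H$ lies over $\eta_Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_0/L$ be purely transcendental, possibly trivial. Let $t$ be either the function in (b) or a generic linear form with coefficients in $E_0$. On the complete curve over $E_0(t)$ with function field $E_0(S)$, choose a modulus $\fm=\sum n_ww$ for $g$ as in Lemma \ref{descent}(b). Each $w$ either is a prime divisor of $S_{E_0}$ or is a pole of some $x_i$. Choose $0\neq q\in\cO(S_{E_0})$ with $\ord_wq\geq n_w$ for the $w$ of the first kind. Since $\ord_w\tau=\min_{v\in V_n}\ord_wv$, for $n$ large we have $q\in V_n\otimes E_0$ and $\ord_w(q/\tau)\geq n_w$ for all $w$.

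Write $\tau=cq+\tau'$, where $\tau'$ is the generic element of a complement of $E_0q$. Then $E_0(\lambda)=E_1(c)$, where $\tau'$ is defined over $E_1$ and $c$ is transcendental over $E_1$. We have $\tau/\tau'\equiv1\bmod\fm$ and $\dv(\tau/\tau')=[\eta_H]-\zeta$, with $\zeta$ defined over $E_1(t)$. The modulus condition and (M1) show that $t_*g_H=g(\zeta)$ comes from $\M(E_1(t))$. Therefore
\begin{equation}\label{alg}
\text{the poles of $t_*g_H$ on $\bP^1_{E_1(c)}$ are algebraic over $E_1$.}
\end{equation}
Note also that a point $y$ of $H$ with coordinates algebraic over $E_1$ satisfies $q(y)=0$, because $cq(y)+\tau'(y)=0$.

(a) Apply this to $r$ independent generic linear forms $t_1,\dots,t_r$, with one field $E_0$ and one function $q$. Let $y\in H$ be a pole. By Lemmas \ref{generic} and \ref{descent}(a) and by \eqref{alg}, all $t_j(y)$ are algebraic over $E_1$. Hence so are all $x_i(y)$, and $q(y)=0$. If $y$ were over the generic point of $S$, its base change would be over the generic point of $S_{E_0}$, contradicting $q\neq0$.

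(b) Take $E_0=L$. Since $Z$ is not in $\fm$, we can choose $q$ with $q|_Z\neq0$. Let $y\in H$ be the point over $\eta_Z$. Its coordinates are algebraic over $L(t(y))$ and $q(y)\neq0$, so $t(y)$ is not algebraic over $E_1$. By \eqref{alg}, $t_*g_H$ is regular at $t(y)$.

By Lemma \ref{isolate} it remains to see that $t$ isolates $y$. Over the residue field of $y$, the polynomial $\tau$ is generic among those vanishing at the point $z=\eta_Z\in S(L(Z))$. So the projective curve $\tau=0$ meets the fibre $t^{-1}(t(z))\subset\overline S$ transversally at $z$, and otherwise only at points which are not algebraic over $L(Z)$. These other points lie over the generic point of $S$, and are not poles by (a).
\end{proof}

Fix $n\geq3$ and a dense open $U\subset S$ over which $g_H$ has no pole. Call a smooth locally closed curve $Z\subset U_E$ \emph{admissible} if the value of $g_H$ at the point over $\eta_Z$ comes from an element $g_Z\in\M(E(Z))$. This element is unique by (M3). By (G), a smooth curve dominating $S$ is admissible, and the two meanings of $g_Z$ agree.

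\begin{prop}\label{surface}
If $Z\subset U_E$ is admissible, then $g_Z$ has no pole on $Z$. For $z\in Z(E)$, the value $g_Z(z)$ depends only on the point $z\in U(E)$.
\end{prop}
\begin{proof}
For a set $\Sigma\subset U(E)$ of one or two points, let $V_\Sigma\subset V_n\otimes E$ be the space of functions vanishing on $\Sigma$. It generates the ideal of $\Sigma$, contains a monic polynomial in each $x_i$, and surjects onto first order jets outside $\Sigma$. Hence its generic element has smooth generic fibre, and its zero scheme $W_\Sigma$ is a smooth curve.

\emph{Step 1: moving $Z$.} Let $V$ be either some $V_\Sigma$ or a complement of the constants in $V_n\otimes E$. Let $s$ be its generic element and $F$ the generic fibre of $s$. Thus $F$ is the zero scheme of the generic element of $V\oplus E$. Assume that
\begin{equation}\label{hyp}
\text{$g_F$ has no pole over $U$, and its value over $\eta_Z$ is $g_Z$.}
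\end{equation}
Choose an affine open $U'\subset U_E$, containing the one or two closed points under consideration, in which $Z$ has an equation $a=0$. Adjoin a variable $c$, and put $E'=E(c,\lambda)$.

Consider the finitely many points at infinity of the part of $F$ over $U'$, and also those of the part of $W_\Sigma$ over $U'$ if $V=V_\Sigma$. Each is a pole of some function in $\cO(U')$. A suitable sum $b$ of powers of these functions has a pole at all of them. Put
\[
f=\frac{a(b^m+c)}{a(b^m+c)+1}.
\]
For $m$ large, $f-1$ vanishes to any prescribed order at these points. On $U'_{E(c)}$ we have $\dv f=Z+Z_1-Z_2$, where $Z_1$ is given by $c=-b^m$ and $Z_2$ by $c=-b^m-a^{-1}$. The curves $Z_1,Z_2$ dominate $S_E$ and contain no point algebraic over $E$. The modulus condition on $F$, together with \eqref{hyp} and (G), gives
\begin{equation}\label{move}
s_*g_Z+s_*g_{Z_1}-s_*g_{Z_2}=0\quad\text{in }\M(E'(s)).
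\end{equation}

\emph{Step 2: regularity.} Let $V$ be a complement of the constants. Then $F$ is a base change of $H$, so \eqref{hyp} holds. A basis of $V$ embeds $S_E$ in an affine space, and $s$ is the generic linear form there. Let $z\in Z$ be a closed point. By Lemma \ref{generic} the last two terms of \eqref{move} are regular at $s(z)$. Hence so is the first, and $g_Z$ is regular at $z$ by Lemmas \ref{generic} and \ref{descent}(a).

\emph{Step 3: comparison with $W_\Sigma$.} Let $V=V_\Sigma$ and $W=W_\Sigma$. Suppose that the closure of $Z$ meets $\Sigma$ in a single point $z\in Z$. By Step 2, $g_F$ and $g_W$ have no pole over $U$. Assume the second half of \eqref{hyp}.

Put $Z_0=Z$ and $(\epsilon_0,\epsilon_1,\epsilon_2)=(1,1,-1)$. Let $y_i\in W$ be the point over $\eta_{Z_i}$. By the properties of $V_\Sigma$, the zeros of $s$ on the completions of the $Z_i$ are $z$ and the $y_i$, and they are simple. Evaluating \eqref{move} at $s=0$ gives
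\[g_Z(z)+\sum\epsilon_i\Tr_{y_i/E'}g_{Z_i}(y_i)=0.\]
The modulus condition for $f|_W$ gives
\[g_W(z)+\sum\epsilon_i\Tr_{y_i/E'}g_W(y_i)=0.\]
By (G) the terms with $i=1,2$ agree. Hence
\begin{equation}\label{compare}
g_Z(z)-g_W(z)=\Tr_{y_0/E'}\bigl(g_W(y_0)-g_Z(y_0)\bigr).
\end{equation}

\emph{Step 4: two applications.} First take distinct points $z,z'\in U(E_0)$. Let $\Sigma=\{z,z'\}$ and let $Z$ be the part of $W_{\{z\}}$ over $U$, with independent variables. Here $V_\Sigma$ is defined over $E_0$ and $Z$ dominates $S_{E_0}$. So (G) gives both the second half of \eqref{hyp} and the vanishing of the right side of \eqref{compare}. Over a purely transcendental extension we obtain
\begin{equation}\label{two}
g_{W_{\{z,z'\}}}(z)=g_{W_{\{z\}}}(z).
\end{equation}

Now let $Z$ be admissible and $\Sigma=\{z\}$. Again $F$ is a base change of $H$, so \eqref{hyp} holds. Write $\eta=\eta_Z\in U(E(Z))$. Over the residue field of $y_0$, the pointed curve $(W,y_0)$ is $(W_{\{\eta,z\}},\eta)$. By \eqref{two} and (M3), $g_W(y_0)$ agrees with $g_{W_{\{\eta\}}}(\eta)$. The latter is the value of $g_H$ over $\eta_Z$, which is $g_Z$. Thus \eqref{compare} gives $g_Z(z)=g_{W_{\{z\}}}(z)$. By (M3), $g_Z(z)$ is independent of $Z$.
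\end{proof}

\subsection{Proof of Theorem \ref{extend}}
Let $R$ be a discrete valuation ring essentially of finite type over $k$, with fraction field $K$ and residue field $\kappa$. Since $k$ is perfect, $R$ is a local ring of a smooth curve over some field.

\begin{lem}\label{indep}
Whether $g\in\M(K)$ is regular at $R$, and its value if so, do not depend on the choice of this smooth curve.
\end{lem}
\begin{proof}
We may replace the base field of the curve by $k(t_1,\dots,t_e)$, for a separating transcendence basis $(t_i)$, where $e=\operatorname{trdeg}_k\kappa$. The tuples in $R^e$ that occur are those with algebraically independent residues and with linearly independent differentials in $\Omega^1_{R/k}\otimes\kappa$.

Given two such tuples, we can replace their $i$-th entries by a common element. Indeed, the unsuitable elements lie in four additive subgroups of $R$. Each has infinite index, as one sees from suitable powers of the old entry, and a group is not a finite union of subgroups of infinite index. So we may assume that the tuples differ in one entry, which is $t$ in the first and $t'$ in the second.

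Let $L$ be the algebraic closure in $K$ of the field generated by the common entries. Choose a surface $S/L$ with $R=\cO_{S,Z}$, and an embedding for which $t$ extends to $\overline S$. Suppose that $g$ is regular at $R$ on the generic fibre of $t$. By Lemma \ref{poles} we can take $U$ to contain $\eta_Z$, and we shrink it so that $t,t'$ are smooth on it. The generic fibres of $t$ and $t'$ on $U$ are smooth curves dominating $S$. Over $\kappa$ both pass through the rational point $\eta_Z$. Proposition \ref{surface} gives both assertions.
\end{proof}

Regularity and values are compatible with essentially smooth local extensions $R\subset R'$ of such rings. For if $R$ is a local ring of $Y/E$ and $u_1,\dots,u_m$ are \'etale coordinates of $R'/R$, then $R'$ is a local ring of a curve \'etale over $Y_{E(u)}$, and (M1) applies.

Define $\widetilde\M(Y)$ to be the group of $g\in\M(k(Y))$ which are regular at all prime divisors $Z$ of $Y$. Write $g|_Z$ for the value at $Z$. On an open set with \'etale coordinates, every prime divisor meets the generic fibre of one of the projections which forget a coordinate. Hence any $g\in\M(k(Y))$ has finitely many polar divisors, and (b) holds.

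Let $R$ be regular local of dimension two and $g\in\widetilde\M(\Spec R)$. Lifting a separating transcendence basis of the residue field, we write $R=\cO_{S,z}$, with $S/L$ as above, $L(z)/L$ finite separable, and $g\in\widetilde\M(S)$. For a prime divisor $Z$ of $S$, the local ring of $H$ over $\eta_Z$ is essentially smooth over $\cO_{S,Z}$. So $g_H$ is regular there with value $g|_Z$. By Lemma \ref{poles}(a) we may take $U=S$, and every smooth curve in $S$ is admissible. Apply Proposition \ref{surface} over $L$ and over $L(z)$. We find that for a regular parameter $a$ of $R$, the element $g|_{a=0}$ is regular at $z$, with a value independent of $a$.

Now let $R$ be regular local of any dimension and $g\in\widetilde\M(\Spec R)$. The two-dimensional case, applied at the primes of height two, shows that $g|_{a=0}\in\widetilde\M(\Spec R/a)$ for every regular parameter $a$. It also shows that the restrictions to $a=0$ and $b=0$ commute if $a,b$ are part of a regular system of parameters. Define the value of $g$ at the closed point, inductively, to be that of $g|_{a=0}$. Two parameters which are independent in the cotangent space give the same value. Two dependent ones can be compared with a third.

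Thus $g\in\widetilde\M(Y)$ has a value $g(y)$ at every point. For a regular integral subscheme $Z\subset Y$, the element $g(\eta_Z)$ lies in $\widetilde\M(Z)$ and has the same values as $g$.

For a morphism $\pi:Y'\to Y$, let $\pi^*g$ be the restriction to $k(Y')$ of $g(\pi(\eta_{Y'}))$. We claim that $\pi^*g\in\widetilde\M(Y')$ and $(\pi^*g)(y')=g(\pi(y'))$. This has just been shown for immersions. Factoring $\pi$ through its graph and working locally, we reduce to $\pi$ essentially smooth of relative dimension at most one. Pulling back a flag of regular subschemes, and using the compatibility with essentially smooth extensions of valuation rings, reduces the claim to the case where $Y$ is the spectrum of a field. There it is the functoriality of $\M$.

The claim makes $\widetilde\M$ a presheaf satisfying (a). Finally, (c) holds in codimension one by (M2), and in general by induction along a flag. \qed

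\section{The homology of the complex}

\begin{conv}
In this section $z_0$ is a zero-cycle of degree one on $X$. A \emph{Mackey functor} is a presheaf with transfers on finite \'etale $k$-schemes. Pairings of Mackey functors commute with restriction and satisfy both projection formulas.
\end{conv}

\subsection{The map $\Psi$}
Theorem \ref{extend} gives a way to map out of a $K$-group using only curves over $k$.

\begin{prop}\label{factor}
Let $\M_1,\M_2$ be reciprocity functors and $\langle\ ,\ \rangle:\M_1\times\M_2\to B$ a pairing of Mackey functors. Suppose that
\[
\sum_{P\in D}\ord_P(f)\Tr_{P/k'}\langle g_1(P),g_2(P)\rangle=0
\]
for every curve $D/k'$, all $g_i\in\M_i(D)$, and every $f\in k'(D)^\times$ with value $1$ on $\overline D\setminus D$. Then $\Tr(a_1\otimes a_2)\mapsto\Tr\langle a_1,a_2\rangle$ defines a homomorphism $T(\M_1,\M_2)(k)\to B(k)$.
\end{prop}
\begin{proof}
For a smooth $k$-variety $Y$, let $N_0(Y)$ be the group of morphisms of Mackey functors from Suslin homology, $k'\mapsto H_0^{S}(Y_{k'})$, to $B$. Explicitly, these are the families $b_y\in B(k(y))$, indexed by closed points, such that
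\[\sum_{P\in D}\ord_P(f)\Tr_{P/k'}b_{\nu(P)}=0\]
for all $D,f$ as in the statement and all $k$-morphisms $\nu:D\to Y$. To see the equivalence, regard a non-constant $f$ as a finite map $\overline D\setminus f^{-1}(1)\to\bP^1\setminus\{1\}\simeq\bA^1$.

The functor $N_0$ is a homotopy invariant presheaf with transfers. By Voevodsky's theorem \cite[13.1, 13.8]{MVW}, so is its Nisnevich sheafification. This sheaf defines a reciprocity functor $\N$ with $\N(k)=B(k)$, all of whose sections lie in $\Fil^1_P$.

A finite universal homeomorphism $\pi:Y'\to Y$ induces a bijection $\pi^*$ on $N_0$. Indeed, closed points and their residue fields are the same. A test pair $(D,f)$ for $Y$ lifts to $Y'$, with the same zero-cycle, after replacing $k'(D)$ and $f$ by their $p^m$-th roots for some $m$, where $p$ is the characteristic.

Let $g_i\in\M_i(K)$. Choose a smooth model $Y$ of $K$ with $g_i\in\widetilde\M_i(Y)$. By Theorem \ref{extend} and the hypothesis, $y\mapsto\langle g_1(y),g_2(y)\rangle$ lies in $N_0(Y)$. This defines a bilinear map $\beta:\M_1(K)\times\M_2(K)\to\N(K)$ which commutes with restriction. The projection formulas for separable extensions follow from Theorem \ref{extend}(c). For a purely inseparable extension they hold because $\pi^*$ is injective on $\N$ and $\pi^*\pi_*$ is multiplication by the degree.

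It remains to check that $\beta$ preserves regularity and values on a curve $C/E$. If $C$ is smooth over $E$, then sections on $C$ extend to a smooth model of $C$ by Theorem \ref{extend}(a),(b), and the assertion is the functoriality of $\widetilde\M_i$. In general there is a finite purely inseparable $E'/E$ such that the normalization $C'$ of $(C_{E'})_{\mathrm{red}}$ is smooth over $E'$. The map $C'\to C$ and its restrictions to closed points spread out to finite universal homeomorphisms. So the assertion for $C$ follows from that for $C'$.

Thus $\beta$ is a bilinear map of reciprocity functors, and the universal property of $T$ applies.
\end{proof}

By \eqref{refined}, $k'\mapsto CH_0(X_{k'},\M)$ is a Mackey functor. The product $a\cdot h$ respects rational equivalence in $h$, as one sees from the relations $\partial(g\otimes f)$ with $g$ constant. It is a pairing of Mackey functors.

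\begin{lem}\label{weil}
Let $D/k'$ be a complete curve, $g\in\M(k'(D))$ and $f\in k'(D)^\times$.
\begin{enumerate}[(a)]
\item For $h\in CH_0(X_{k'(D)})$ we have $\sum_P\Tr_{P/k'}(\partial_P(g,f)\cdot h(P))=0$ in $CH_0(X_{k'},\M)$.
\item If $f\in U_P^{(1)}$, then $\partial_P(g,f)\in\M^{\add}(k(P))$.
\item If $a\in\M^{\add}(k')$ and $h\in\A(k')$, then $a\cdot h=0$ in $CH_0(X_{k'},\M)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may assume that $h$ is a closed point, given by a finite cover $\pi:D'\to D$ and a morphism $\nu:D'\to X_{k'}$. Then $h(P)=\sum_{Q\mapsto P}e(Q/P)\Tr_{Q/P}[\nu(Q)]$. By \eqref{refined} the sum in (a) is $\partial(\pi^*g\otimes\pi^*f)$ if $\nu$ is non-constant. If $\nu$ is constant, it vanishes by reciprocity.

(b) We may assume that $P$ is a rational pole, and that $f$ is non-constant and close to $1$ at the other poles. Then $f_*g\in\M(\bP^1\setminus\{1\})$ and $\partial_P(g,f)=(f_*g)(\infty)-(f_*g)(0)$.

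(c) The degrees of the closed points of $X_{k'}$ have greatest common divisor one. By restriction and trace we may therefore assume that there is a point $x_0\in X(k')$, and that $h=[x]-\deg(x)[x_0]$ with $x\neq x_0$. Write $a=\alpha(1)$, where $\alpha\in\M(\bA^1_{k'})$ and $\alpha(0)=0$.

By Bertini's theorem \cite{KA,Po}, there is a smooth complete connected curve $D\subset X_{k'}$ through $x$ and $x_0$. Choose $f$ with $\ord_xf=1$. Choose $u\in\cO(D\setminus\{x_0\})$ with $u(x)=1$ which vanishes at the other zeros and poles of $f$ on this affine curve. Then $\partial(u^*\alpha\otimes f)=a\cdot[x]+b\cdot[x_0]$ for some $b$, and reciprocity gives $b=-\deg(x)a$.
\end{proof}

Parts (a)--(c) together verify the hypothesis of Proposition \ref{factor} for the pairing $a\cdot h$ on $\M\times\A$. We obtain the map $\Psi:\T(k)\to H(X,\M)$. It kills $\T^{\add}(k)$ by (c).

\subsection{Polar parts}
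Let $G\in\M(k'(x))$, where $x$ is the coordinate on $\bP^1$. For an extension $E/k'$ and $f\in E(x)^\times$, put $\phi(f)=(G;f)_0\in\M(E)$. These homomorphisms commute with restriction, and by \eqref{proj} they take norms to traces.

\begin{lem}\label{family}
Let $Q\in\bP^1_{k'}$ and $y_0\in\bA^1_{k'}$ be closed points, and let $f\in k'(x,y)$ be a unit along $Q\times y_0$. Then $(G;f)_Q\in\M(k'(y))$ is regular at $y_0$. For $Q=0$ its value is $\phi(f(x,y_0))$.
\end{lem}
\begin{proof}
Choose a modulus $\fm$ for $G$ which contains $Q$ and is valid over $k'(y)$ and $k'(y_0)$. In the semilocal ring of $\bP^1\times\bA^1$ at $|\fm|\times y_0$, choose $f'$ congruent to $f$ along the $Q$-part of $\fm\times\bA^1$ and to $1$ along the rest. It is a unit in that ring. So $\dv f'$ is a finite correspondence from a neighbourhood of $y_0$ to $\bP^1\setminus|\fm|$. The pull-back of $-G$ along it is a section with the required generic and special values.
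\end{proof}

\begin{lem}\label{decomp}
Let $P$ be a rational point of a complete curve $D/k'$, and let $g\in\M(k'(D))$. There is a uniformizer $t$ at $P$ such that
\[g=g_0+\alpha(1/t)+\chi(t).\]
Here $g_0$ is regular at $P$, the section $\alpha\in\M(\bA^1_{k'})$ satisfies $\alpha(0)=0$, and the section $\chi\in\M(\G_{m,k'})$ induces homomorphisms $E^\times\to\M(E)$ which take norms to traces.
\end{lem}
\begin{proof}
Choose a uniformizer $t$ which isolates $P$, and put $G=t_*g$. By Lemma \ref{isolate} it suffices to decompose $G$. Reciprocity for the function $y-x$ over $k'(y)$ reads
\[
G(y)=-\phi(1-x/y)-\phi(y)-\sum_{Q\neq0}(G;y-x)_Q,
\]
where $Q$ runs over closed points of $\bP^1_{k'}$. By Lemma \ref{family} the last sum is regular at $y=0$; for $Q=\infty$ write $y-x=-x(1-y/x)$. The same lemma shows that $\alpha(y)=-\phi(1-xy)$ and $\chi(y)=-\phi(y)$ have the stated properties.
\end{proof}

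The next result says that (A1) always holds modulo additive symbols. We define $\T^{\add}(k')$ in the same way as $\T^{\add}(k)$. Both $\M^{\add}$ and $\T^{\add}$ are stable under traces.

\begin{prop}\label{local}
Let $D/k$ be a complete curve, $g\in\M(k(D))$, $h\in\A(k(D))$ and $f\in k(D)^\times$. For every closed point $P$,
\[\partial_P(g\otimes h,f)-\partial_P(g,f)\otimes h(P)\in\T^{\add}(k(P)).\]
\end{prop}
\begin{proof}
After base change we may assume that $D$ is a curve over $k'=k(P)$. We treat the three terms of Lemma \ref{decomp} separately. For $g_0$ the difference is zero. The values of $\alpha(1/t)$ at closed points lie in $\M^{\add}$. Since a local symbol is a sum of traces of values, both terms lie in $\T^{\add}(k')$ in this case.

For the last term, let $u,f\in k'(D)^\times$, and for each closed point $Q$ put
\[
\delta_Q(u,f)=\partial_Q(\chi(u)\otimes h,f)-\partial_Q(\chi(u),f)\otimes h(Q).
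\]
We show that $\delta_Q=0$. It is biadditive, and it vanishes if $u$ is a unit at $Q$. By Weil reciprocity, the reduced divisor $|\dv u|$ is a modulus for $\chi(u)$, hence for $\chi(u)\otimes h$, over every finite extension. So $\delta_Q(u,f)=0$ for $f\in U_Q^{(1)}$.

Let $u$ be non-constant and $f\in k'(u)^\times$. The element $u_*h\in\A(k'(u))=\A(k')$ is constant, and equals $\sum_{u(Q)=0}e(Q/0)\Tr_{Q/k'}h(Q)$. Trace either term of $\delta_Q$ to $k'$ and sum over the zeros of $u$. By \eqref{proj}, \eqref{refined} and the projection formula, the result is $(\chi;f)_0\otimes u_*h$ in both cases. Hence
\begin{equation}\label{fibre}
\sum_{u(Q)=0}\Tr_{Q/k'}\delta_Q(u,f)=0.
\end{equation}

By Riemann--Roch there are two functions with simple zeros whose divisors of zeros are $Z$ and $Z+P$, for some $Z$ of large degree. (If $k'$ is finite, take $Z$ to be a single closed point.) For $c\in k'^\times$, the element $\delta_Q(u,c)$ is the same for all uniformizers $u$ at $Q$. Subtracting the two instances of \eqref{fibre} gives $\delta_P(t,c)=0$.

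The same argument applies to any $Q$ after base change to $k(Q)$. So $\delta_Q(u,f)=0$ whenever $f$ is a unit at $Q$, and $\delta_Q(u,u)$ is the same for all uniformizers $u$. Subtracting the two instances of \eqref{fibre} with $f=u$ now gives $\delta_P(t,t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Define
\[
\Phi:\bigoplus_x\M(x)\to\T(k)/\T^{\add}(k),\qquad(a_x)\mapsto\sum_x\Tr_{x/k}\bigl(a_x\otimes([x]-z_0)\bigr),
\]
where $[x]$ denotes the canonical rational point of $X_{k(x)}$. Given $\nu:D\to X$, put $h=[\nu]-z_0\in\A(k(D))$. By Proposition \ref{local} and reciprocity for $\T$,
\[
\Phi(\partial(g\otimes f))=\sum_P\Tr_{P/k}(\partial_P(g,f)\otimes h(P))=\sum_P(g\otimes h;f)_P=0.
\]
So $\Phi$ is defined on $CH_0(X,\M)$. By the projection formula, $\Phi\Psi$ sends each generator $\Tr(a\otimes h)$ to its class. Also $\Psi\Phi((a_x))=(a_x)-(\sum\Tr_{x/k}a_x)\cdot z_0$, so $\Psi\Phi$ is the identity on $H(X,\M)$.
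\end{proof}

\section{The additive symbols}

Let $a=\alpha(1)-\alpha(0)\in\M^{\add}(k')$ and $h\in\A(k')$. Put $G(x)=\alpha(1/x)$, and let $\phi$ be as in Section 4.2. Reciprocity for $1-x$ gives
\begin{equation}\label{aphi}
a=-\phi(1-x).
\end{equation}
Choose $n$ such that $\phi(1+yx^i)=0$ over $k'(y)$ for all $i\geq n$. By Lemma \ref{family} the same holds for all algebraic values of $y$. Hence $\phi$ kills $U_0^{(n)}$ over every finite extension of $k'$.

\subsection{Positive characteristic}

\begin{prop}\label{charp}
If $k$ has characteristic $p>0$, then $\T^{\add}(k)=0$.
\end{prop}
\begin{proof}
Choose $m$ with $p^m\geq n$. The group $CH_0(X_{\kb})^0$ is divisible, being a sum of images of Jacobians. So $h=p^mh'$ over some $k''$. Since the field trace $k''\to k'$ is surjective, so is the norm on $U_0^{(1)}/U_0^{(n)}$. Write $1-x=\Nm(w)$ in this group. Then
\[a\otimes h=-\Tr_{k''/k'}(\phi(w)\otimes p^mh')=-\Tr_{k''/k'}(\phi(w^{p^m})\otimes h')=0.\qedhere\]
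\end{proof}

\subsection{Characteristic zero}
For a rational function $g$ on a complete curve, put $\fm_g=\sum(1-\ord_Pg)P$, the sum being over the poles of $g$. This is a modulus for $g$ as a section of $\G_a$. Call a function $\varphi:X(\kb)\to\kb$ a \emph{multiplier} if, for every complete curve $D/\kb$, every $\nu:D\to X_{\kb}$ and every $g\in\kb(D)$,
\[
\sum_{P\notin|\fm_g|}\ord_P(f)\,g(P)\,\varphi(\nu(P))=0\quad\text{for all }f\equiv1\bmod\fm_g.
\]

\begin{lem}\label{reduce}
If every multiplier is constant, then $\T^{\add}(k)=0$ for every $\M$.
\end{lem}
\begin{proof}
Put $\phi_i(y)=\phi(\exp(yx^i))$, with the exponential truncated modulo $x^n$. By Lemma \ref{family}, $\phi_i\in\M(\bA^1_{k'})$. On finite extensions of $k'$ its values are additive in $y$ and commute with traces. By \eqref{aphi}, $a=\sum_{0<i<n}\phi_i(1/i)$. So it suffices to show that $\phi_i(c)\otimes h=0$ for $c\in k'$.

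Fix $x_0\in X(\kb)$. For $D,\nu,g,f$ as above, consider the elements
\[\sum_{P\notin|\fm_g|}\ord_P(f)\,g(P)\otimes([\nu(P)]-[x_0])\in\kb\otimes_\Z CH_0(X_{\kb})^0.\]
The group they generate is a $\kb$-subspace. A linear form $\ell$ vanishing on it gives the multiplier $x\mapsto\ell(1\otimes([x]-[x_0]))$, so $\ell=0$. Hence $c\otimes h$ is a sum of such elements. This identity holds over some $k''$, of degree $m$ over $k'$. Dividing each $g$ by $m$ gives such an expression for $(c/m)\otimes h$ over the same field.

The divisor $\fm_g$ is a modulus for $g^*\phi_i$, hence for $g^*\phi_i\otimes([\nu]-[x_0])$. Therefore $\phi_i(c/m)\otimes h=0$ in $\T(k'')$. Taking the trace gives $\phi_i(c)\otimes h=0$.
\end{proof}

We analyse multipliers by duality on curves, a tool used for $\G_a$ in \cite{RY}.

\begin{lem}\label{deriv}
Let $\varphi$ be a multiplier and $\nu:D\to X_{\kb}$ a morphism from a complete curve. There is a derivation $\theta_D:\kb(D)\to\Omega^1_{\kb(D)/\kb}$ over $\Z$ such that, for $f\neq0$, the form $\theta_D(f)/f$ has at most simple poles, with residue $\ord_P(f)\varphi(\nu(P))$ at $P$.
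\end{lem}
\begin{proof}
Write $\varphi$ for $\varphi\circ\nu$. By \cite[III.1]{Se} the map $g\varphi$, which has a modulus, has local symbols $\sigma_P(g,f)\in\kb$. By uniqueness they are $\kb$-linear in $g$. For fixed $f$, the linear form $(g_P)\mapsto\sum\sigma_P(g_P,f)$ on repartitions vanishes on $\kb(D)$ and on the integral repartitions which vanish on $|\dv f|$. By duality \cite[II.8]{Se}, there is a unique differential $\omega_f$ with $\sigma_P(g,f)=\Res_P(g\omega_f)$.

We have $\omega_{ff'}=\omega_f+\omega_{f'}$. The form $\omega_f$ has at most simple poles, with residues $\ord_P(f)\varphi(P)$. If $f\in U^{(e)}_P$, then $\ord_P\omega_f\geq e-1$, by the shape of $\fm_g$. For $f\neq0,1$ put
\[
\rho_f=f\omega_f+(1-f)\omega_{1-f}=\omega_{1-f}+f\omega_{f/(f-1)}.
\]
We claim that $\rho_f=0$.

The form $\rho_f$ is regular wherever $f$ is. At a pole of $f$ it has at most a simple pole, whose residue depends only on the leading term of $f$. Fix $P\neq P'$ and a large integer $e$. Every leading term of order $-e$ at $P'$ belongs to a function with no other pole, so the corresponding residue is zero. Every leading term of order $-1$ at $P$ belongs to a function whose only other pole is one of order $e$ at $P'$. So $\rho_f$ is regular at every simple pole of $f$.

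At a simple pole $P$ of $f$, put $u=f/(f-1)$. Then
\[\Res_P\rho_f=\Res_Pf(\omega_u-\varphi(P)\dlog u).\]
Hence $\omega_u-\varphi(P)\dlog u$ vanishes at $P$ for $u\in U_P^{(1)}\setminus U_P^{(2)}$, and it clearly does for $u\in U_P^{(2)}$. Apply this to $f/f(P)$ and $(1-f)/(1-f(P))$. We find that $\rho_f-\rho_{f(P)}$ vanishes at $P$ whenever $f(P)\notin\{0,1,\infty\}$.

Let $\zeta$ be a primitive sixth root of unity. Then $\rho_\zeta=0$, because $1-\zeta$ is also a root of unity. Given $c\in\kb\setminus\{0,1\}$, choose $f$ of degree greater than $\deg\Omega^1_{D/\kb}$ which is unramified over $c$, $\zeta$ and $\infty$. The regular forms $\rho_f-\rho_c$ and $\rho_f-\rho_\zeta$ each have at least $\deg f$ zeros, so both vanish. Thus $\rho_c=0$ for every constant $c$. For any $f$, the form $\rho_f$ then vanishes at almost all points, which proves the claim.

The map $\theta_D(f)=f\omega_f$, with $\theta_D(0)=0$, satisfies the Leibniz rule and $\theta_D(f)+\theta_D(1-f)=0$. Writing two functions with nonzero sum as $sf$ and $s(1-f)$, and using $\omega_{-1}=0$, we see that it is additive.
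\end{proof}

In particular, $\theta_D$ takes functions regular at $P$ to forms regular at $P$. If $t$ is \'etale at $P$ and $t(P)\in\Q$, then $\theta_D(t)=\theta_D(t-t(P))$, and so
\begin{equation}\label{rational}
\varphi(\nu(P))=(\theta_D(t)/dt)(P).
\end{equation}

\begin{prop}\label{suff}
If $\dim_kH^d(X,\Omega^d_{X/\Z})=1$, then every multiplier $\varphi$ is constant.
\end{prop}
\begin{proof}
The hypothesis is unchanged by algebraic extension, so assume $k=\kb$, and put $K=k(X)$. We use twice that a function on $\Q^d$ which is polynomial of bounded degree in each variable separately is a polynomial. We call $q\in\Q^{d-1}$ \emph{general} if it lies outside a suitable proper Zariski closed subset. For algebraically independent $t_2,\dots,t_d\in K$ and general $q$, let $D_q$ be the smooth completion, possibly disconnected, of the fibre $(t_2,\dots,t_d)=q$.

\emph{Step 1.} Let $t=(t_1,\dots,t_d)$ be a transcendence basis of $K/k$. We claim that there is $F_t\in K$ which agrees with $\varphi$ at the points $x$ of a dense open set with $t(x)\in\Q^d$.

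Choose an open $U\subset X$ finite \'etale over an open set $\{\Delta\neq0\}\subset\bA^d$, such that $\cO(U)$ has a basis $(g_j)$ over $k[t,\Delta^{-1}]$ consisting of elements integral over $k[t]$. Let $D$ be the smooth completion of the preimage in $U$ of a rational line in the $t_1$-direction. The equations of integral dependence give $m$, independent of the line, such that $g_j/t_1^m$ is regular over $t_1=\infty$. So $\Tr(g_j\theta_D(t_1))/dt_1$ is a polynomial in $t_1$ of degree at most $m$.

By \eqref{rational}, the function $q\mapsto\Delta(q)\sum_{t(x)=q}g_j(x)\varphi(x)$, extended by zero to $\Q^d$, is therefore polynomial of bounded degree in $q_1$. The same holds for each variable, so this function is a polynomial. Using the basis dual to $(g_j)$ for the trace form, we obtain $F_t$.

\emph{Step 2.} Put $\xi(t_1,\dots,t_d)=F_t\,dt_1\wedge\dots\wedge dt_d\in\Omega^d_{K/k}$. It is skew-symmetric. By \eqref{rational}, for general $q$,
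\begin{equation}\label{xi}
\frac{\xi(t_1,\dots,t_d)}{dt_2\wedge\dots\wedge dt_d}\Big|_{D_q}=\theta_{D_q}(t_1).
\end{equation}
Fix $t_2,\dots,t_d$. Every element of $K$ is a difference of two elements transcendental over $k(t_2,\dots,t_d)$, and the union of the general $D_q$ is dense. Hence $\xi(-,t_2,\dots,t_d)$ extends uniquely to a derivation on $K$ satisfying \eqref{xi}.

Now fix a transcendence basis $t$, and let $f_1,\dots,f_d\in K$ be arbitrary. The function $N\mapsto\xi(f_1+N_1t_1,\dots,f_d+N_dt_d)$ is defined on $\Q^d$ outside the zeros of a nonzero Jacobian polynomial, and it is affine in each variable. After multiplication by the Jacobian and extension by zero it is a polynomial. So it is a rational function affine in each variable, that is, a multi-affine polynomial. Define $\xi(f_1,\dots,f_d)$ to be its value at $N=0$.

This extends the previous definition. Interpolation on a general grid of $2^d$ points shows that $\xi$ is a derivation in each variable. It also shows that every tensor in $K^{\otimes_\Q d}$ is a combination of transcendence bases, so $\xi$ remains skew-symmetric. We get a $K$-linear map $\xi:\Omega^d_{K/\Z}\to\Omega^d_{K/k}$.

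\emph{Step 3.} Let $Z$ be a prime divisor of $X$. Suppose that $t_2,\dots,t_d\in\cO_{X,Z}$ reduce to a transcendence basis of $k(Z)$. The general $D_q$ meet $Z$ transversally in a dense set of points. So \eqref{xi} shows that $\xi(f,t_2,\dots,t_d)$ is regular along $Z$ for $f\in\cO_{X,Z}$. By the same interpolation, such tuples span $\cO_{X,Z}^{\otimes_\Q d}$. Hence $\xi$ is a morphism of sheaves $\Omega^d_{X/\Z}\to\Omega^d_{X/k}$.

By Serre duality, which extends to quasi-coherent sheaves by taking colimits, these morphisms form the dual of $H^d(X,\Omega^d_{X/\Z})$. So $\xi$ is a constant $c$ times the natural projection.

Let $x\in X(k)$ have local parameters $u_1,\dots,u_d$. Put $t_1=u_1$ and $t_i=u_i/u_1$ for $i\geq2$. A general $D_q$ has a point over $x$ at which $t_1$ is a uniformizer. By \eqref{rational} and \eqref{xi}, $\varphi(x)=c$.
\end{proof}

\begin{prop}\label{nec}
If $k$ has characteristic zero and $T(\G_a,\A)(k)=0$, then $\dim_kH^d(X,\Omega^d_{X/\Z})=1$.
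\end{prop}
\begin{proof}
Write $\Omega^\bullet$ for absolute differentials, and put $\mathcal H^i=H^d(X,\Omega^i_X)$. For an essentially smooth $k$-algebra $R$, a splitting of $\Omega^1_R\to\Omega^1_{R/k}$ gives $\Omega_R^\bullet\simeq\Omega_k^\bullet\otimes_k\Omega^\bullet_{R/k}$. Hence
\[
\N(R):=H^d(X_R,\Omega^d_{X_R})=\bigl(\mathcal H^\bullet\otimes_{\Omega_k^\bullet}\Omega_R^\bullet\bigr)^d\simeq\bigoplus_i\mathcal H^i\otimes_k\Omega^{d-i}_{R/k}.
\]
On each curve this is a torsion-free quasi-coherent sheaf, compatible with \'etale base change. The middle description presents $\N$ as the cokernel of a map between direct sums of the reciprocity functors $\Omega^j$, given by products with constant forms. So transfers and local symbols descend to $\N$, and $\N$ is a reciprocity functor.

Bloch's formula and $\dlog$ give the cycle class $\cl:CH^d(X_R)\to\N(R)$. It commutes with pull-back, hence with specialization. It commutes with traces by Galois descent. Consider $(g,h)\mapsto g\cl(h)$ on $\G_a\times\A$. If $g\in\Fil_P^r\G_a$, then $\ord_Pg\geq1-r$. The class $\cl(h)$ lifts to forms $\omega$ regular at $P$, and $g\omega\wedge\dlog f$ is regular for $f\in U_P^{(r)}$. So this is a bilinear map of reciprocity functors.

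The hypothesis now gives $\Tr_{k'/k}(c\cl(h))=0$ for all $c\in k'$ and $h\in\A(k')$. Since $\N(k')=\N(k)\otimes_kk'$, we get $\cl(h)=0$. Thus $\cl(x)$ is independent of $x\in X(\kb)$.

Pass to $\kb$, and let $\xi:\Omega^d_X\to\Omega^d_{X/\kb}$ be a morphism. Under Serre duality, its pairing with $\cl(x)$ is the value at $x$ of $\xi(dt_1\wedge\dots\wedge dt_d)/dt_1\wedge\dots\wedge dt_d$, where the $t_i$ are local parameters at $x$. After subtracting a multiple of the projection, we may assume that these values are all zero.

For a transcendence basis $t$, the form $\xi(dt_1\wedge\dots\wedge dt_d)$ then vanishes at the points where $t$ is \'etale with values in $\Q^d$. These points are dense, so the form is zero. The elements $dt_1\wedge\dots\wedge dt_d$ span $\Omega^d_{\kb(X)}$, as in Step 2 above. Hence $\xi=0$, and the dual of $H^d(X,\Omega_X^d)$ is spanned by the projection.
\end{proof}

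\begin{proof}[Proof of Theorem \ref{main2}]
Assume (ii). Then $\T^{\add}(k)=0$, by Proposition \ref{charp} in positive characteristic, and by Lemma \ref{reduce} and Proposition \ref{suff} in characteristic zero. So (i) follows from Theorem \ref{main1}.

Assume (i). Let $n$ be the index of $X$ and let $\M$ be the constant functor $\Z/n$. Then $H(X,\M)=CH_0(X)/n$. The map $\frac1n\deg$ sends this group onto $\Z/n$ and kills the image of $\Psi$. So $n=1$.

In positive characteristic there is nothing more to prove. In characteristic zero take $\M=\G_a$. Then $\M^{\add}=\M$, so $H(X,\G_a)=0$ by Theorem \ref{main1}. By (i), $T(\G_a,\A)(k)=0$, and Proposition \ref{nec} applies.
\end{proof}

\section{Examples}

In this section $X$ has a zero-cycle of degree one.

\begin{cor}
Let $X$ be a curve over an algebraically closed field, and let $\M$ be a reciprocity functor. Then $\Psi$ is an isomorphism if and only if \textup{(A1)} holds.
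\end{cor}
\begin{proof}
If $\T^{\add}(k)=0$, then (A1) follows from Proposition \ref{local}. Conversely, (A1) gives $(g\otimes h;f)_P=(g;f)_P\otimes h(P)$ on $X$. Apply reciprocity for $\T$ with $h=[\eta_X]-[x_0]$, and with $g=u^*\alpha$ and $f$ as in the proof of Lemma \ref{weil}(c). This gives $a\otimes([x]-[x_0])=0$ for all $a\in\M^{\add}(k)$.
\end{proof}

\begin{exmp}
If $\M$ comes from a homotopy invariant sheaf, then $\M^{\add}=0$, and $\Psi$ is an isomorphism over every perfect field.

At the other extreme, let $\M=\Omega^n_{-/\Z}$ or $\M=T(\G_a,\M_1,\dots,\M_r)$. Multiplying by the coordinate of $\bA^1$ shows that $\M^{\add}=\M$. So the local symbol complex is exact. This recovers the vanishing corollary of \cite{Ga} without using \cite{RY}.
\end{exmp}

\begin{exmp}
Let $X$ be a curve of positive genus in characteristic zero. The sequence
\[0\to\Omega^1_{k/\Z}\otimes_k\cO_X\to\Omega^1_{X/\Z}\to\Omega^1_{X/k}\to0\]
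shows that condition (ii) of Theorem \ref{main2} is the surjectivity of the Kodaira--Spencer map
\[H^0(X,\Omega^1_{X/k})\to\Omega^1_{k/\Z}\otimes_kH^1(X,\cO_X).\]
It holds if $\operatorname{trdeg}_\Q k=0$ and fails if $\operatorname{trdeg}_\Q k\geq2$. If $\operatorname{trdeg}_\Q k=1$ and $X$ is an elliptic curve, it holds exactly when the $j$-invariant is transcendental.
\end{exmp}

\begin{rem}\label{RYrem}
Theorem 1.1 of \cite{RY} asserts that $T(\G_a,\A)(k)=0$ over every perfect field. The fourth case in \S3 of the arXiv version writes a unit as $v^pw$ with $w$ close to $1$. For $p=0$ this omits the constant term of the unit, whose contribution is the form $\omega_c$ of Lemma \ref{deriv}.

There is also a direct check. Let $X$ come from an elliptic curve over $\Q$, with invariant differential $\omega$, and identify $\A$ with $X$. Then $(a,P)\mapsto a\,P^*\omega$ is a bilinear map $\G_a\times\A\to\Omega^1_{-/\Z}$ of reciprocity functors, by the residue computation in the proof of Proposition \ref{nec}. Over $k=\mathbb{C}$ it is nonzero at $(1,P)$ for every point $P$ not defined over $\overline{\Q}$.
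\end{rem}

\end{document}
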